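# Describing solvable and finitely presented groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ho proved that polycyclic groups have computable d-$\Sigma_2$ Scott sentences. We extend this to all finitely generated nilpotent-by-(virtually polycyclic) groups with solvable word problem, and determine the exact complexity of the index set of every infinite group in this class. The class contains all finitely generated metabelian groups, and we show that the conclusion fails in derived length three. We then construct a finitely presented group with solvable word problem and no d-$\Sigma_2$ Scott sentence. We also construct a finitely presented residually finite group that has a d-$\Sigma_2$ Scott sentence but no computable one. These examples answer questions of Harrison-Trainor and Ho and prove a conjecture of Paolini.

## 1. Introduction

A *Scott sentence* for a countable group $G$ is an $\mathcal L_{\omega_1\omega}$-sentence whose countable models are exactly the copies of $G$. It is *d-$\Sigma_2$* if it is the conjunction of a $\Sigma_2$ and a $\Pi_2$ sentence, and *computable* if its conjunctions and disjunctions are computably enumerable (c.e.). The *index set* $I(G)$ is the set of indices of computable copies of $G$. The complexity of a computable Scott sentence bounds that of $I(G)$. Completeness always refers to $m$-reducibility, and the *orbit* of a tuple is its $\operatorname{Aut}(G)$-orbit.

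### Previous results

A finitely generated group has a computable copy exactly when its word problem is solvable [Ra]. It then has a computable $\Sigma_3$ Scott sentence, by Knight and Saraph [KS].

Ho [Ho] proved that polycyclic groups have computable d-$\Sigma_2$ Scott sentences, and that $I(G)$ is d-$\Sigma_2$-complete when $G$ is finitely generated, nilpotent and not co-Hopfian. He obtained both conclusions for some metabelian groups as well, including $(\mathbb Z/d)\wr\mathbb Z$, $\mathbb Z\wr\mathbb Z$ and $BS(1,n)$.

Paolini [P] proved that a computable Hopfian finitely presented group has a computable d-$\Sigma_2$ Scott sentence if and only if the orbit of a generating tuple is decidable. He called this decision problem the *weak Whitehead problem*. He deduced that virtually polycyclic groups and hyperbolic groups have such sentences.

In the other direction, Harrison-Trainor and Ho [HH] used small cancellation theory and infinitely many relations to build a computable finitely generated group with no d-$\Sigma_2$ Scott sentence. Harrison-Trainor [HT] obtained a computable finitely generated group with a d-$\Sigma_2$ Scott sentence but no computable one. These results left two questions, recorded as open in [P, Questions 1.1 and 1.2]; see also [HH, Question 1.7] and [HT].

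1. Is there a finitely presented group, possibly even with solvable word problem, that has no d-$\Sigma_2$ Scott sentence?
2. Is there a computable finitely presented group with a d-$\Sigma_2$ Scott sentence but no computable one?

### New results

**Theorem A.** *Let $G$ be a finitely generated group with a nilpotent normal subgroup $N$ such that $G/N$ is virtually polycyclic.*

1. *$G$ has a d-$\Sigma_2$ Scott sentence. If its word problem is solvable, it has a computable one.*
2. *Suppose that $G$ is infinite with solvable word problem, and let $\bar a$ generate $G$. If the orbit of $\bar a$ is defined by a finitary existential formula, then $G$ has a computable $\Pi_2$ Scott sentence and $I(G)$ is $\Pi_2$-complete. Otherwise $I(G)$ is d-$\Sigma_2$-complete. The second case holds whenever $G$ is not co-Hopfian.*

The subgroup $N$ need not be finitely generated, and $G$ need not be finitely presented or Hopfian. The word problem is automatically solvable when $N$ is abelian (Lemma 2.1), and when $G$ is linear over a field [Ra].

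In particular, **all finitely generated metabelian groups** have computable d-$\Sigma_2$ Scott sentences. By the Lie–Kolchin–Mal'cev theorem, so do **all finitely generated virtually solvable linear groups**. Part 2 extends Ho's completeness theorem to the whole class, and also treats the co-Hopfian groups.

The next result shows that neither "nilpotent" nor "virtually polycyclic" can be replaced by "metabelian" in Theorem A.

**Theorem B.** *There is a three-generator torsion-free solvable group of derived length three, with solvable word problem, that has no d-$\Sigma_2$ Scott sentence. It is both abelian-by-metabelian and metabelian-by-cyclic. Its index set is $\Sigma_3$-complete.*

Finally, both questions above have affirmative answers.

**Theorem C.** *There is a finitely presented torsion-free group with solvable word problem that has no d-$\Sigma_2$ Scott sentence. Its index set is $\Sigma_3$-complete, and it is isomorphic to a proper retract of itself.*

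The last property says that the group is not *weakly Hopfian*. The existence of a finitely presented group with this property is described in [P] as a long-standing open problem.

**Theorem D.** *There is a finitely presented residually finite group that has a d-$\Sigma_2$ Scott sentence but no computable d-$\Sigma_2$ Scott sentence. It is Hopfian and has solvable word problem, but its weak Whitehead problem is undecidable.*

This proves [P, Conjecture 1.7].

### Results used

A subgroup $H\le G$ is *existentially closed* in $G$ if every finitary existential formula with parameters in $H$ that holds in $G$ also holds in $H$. A finitely generated group is *self-reflective* if it is isomorphic to a proper existentially closed subgroup of itself.

**(F1)** [HH, §2] A self-reflective group has no d-$\Sigma_2$ Scott sentence. If it is computable, its index set is $\Sigma_3$-complete.

**(F2)** [AKM, §4] If a computable finitely generated group has a computable d-$\Sigma_2$ Scott sentence, then the orbit of every generating tuple is defined by a computable $\Pi_1$ formula.

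**(F3)** Let $P$ be virtually polycyclic. Then $P$ is finitely presented, its maximal subgroups have finite index, and $\mathbb ZP$ is Noetherian. If $P$ is infinite, it has an infinite abelian normal subgroup. See [LR]. By Roseblade's theorem [Ro], every simple $\mathbb ZP$-module is finite.

A group is *equationally Noetherian* if every system of coefficient-free equations in finitely many variables has the same solutions in the group as some finite subsystem. Let $\mathcal A$ be the class of finitely generated groups that have an abelian normal subgroup with virtually polycyclic quotient.

**(F4)** Groups in $\mathcal A$ are residually finite (Jategaonkar and Roseblade; see [LR]). They are also equationally Noetherian. Valiunas [V, Theorem 1.3] proved this for finitely generated abelian-by-polycyclic groups, and it passes to finite extensions by [BMR, Theorem 1].

**(F5)** Wise's version [W] of the Rips construction: for every finitely presented group $Q_0$ there is an exact sequence $1\to K\to Q\to Q_0\to1$ in which $K$ is finitely generated and $Q$ is finitely presented, torsion-free and residually finite.

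We also use the standard fact that finitely presented residually finite groups are Hopfian and have solvable word problem.

## 2. Scott sentences: proof of Theorem A(1)

**Lemma 2.1.** *Let $L\in\mathcal A$, with a fixed finite generating tuple. Then $L$ has solvable word problem, and the set of finite tuples of words that do not generate $L$ is c.e.*

*Proof.* This is a standard argument with finite quotients. Let $A\trianglelefteq L$ be abelian with $P=L/A$ virtually polycyclic. Write $L=F/T$ with $F$ free of finite rank, and let $K\le F$ be the preimage of $A$.

By (F3), $K$ is the normal closure of a finite set $Y$. Hence $K/K'$ is a finitely generated $\mathbb ZP$-module, and so is its submodule $T/K'$. Thus $T$ is generated by $K'$ and the conjugates of a finite set $Y_1$. In particular, $T$ is c.e.

A surjection from $F$ onto a finite group factors through $L$ exactly when it kills $Y_1$ and the normal closure of the image of $Y$ is abelian. So we can effectively list the finite quotients of $L$. By residual finiteness $F\setminus T$ is c.e., and the word problem is solvable.

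Next, let $B$ be a maximal subgroup of $L$. If $A\le B$, then $B$ has finite index by (F3). Otherwise $L=AB$, the subgroup $A\cap B$ is normal in $L$, and $A/(A\cap B)$ is a simple $\mathbb ZP$-module. This module is finite, so again $B$ has finite index.

Every proper subgroup of $L$ lies in a maximal subgroup. Hence a tuple fails to generate $L$ exactly when it fails to generate some finite quotient, which is a c.e. condition. ∎

The formula in the next proof is modelled on the one that Paolini [P], following ideas of Nies, uses for finitely presented groups. Here the finiteness hypothesis is placed only on a quotient of $G$.

**Proposition 2.2.** *Let $G$ be generated by a $k$-tuple $\bar a$. Suppose that $\pi:G\to L$ is a surjection onto an equationally Noetherian group, and that no proper subgroup of $G$ maps onto $L$. Then the orbit of $\bar a$ is defined by a $\Pi_1$ formula, and $G$ has a d-$\Sigma_2$ Scott sentence. Both can be taken computable if $G$ has solvable word problem and the set*
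$$D=\{\bar w : \bar w \text{ is a } k\text{-tuple of words and } \bar w(\bar a)\text{ does not generate }G\}$$
*is c.e.*

*Proof.* Choose finitely many relations of $\bar a$ that have the same solutions in $L^k$ as the set of all relations of $\bar a$. Let $\rho(\bar y)$ be their conjunction. Every solution of $\rho$ in $L$ is then the image of $\bar a$ under a homomorphism $G\to L$.

**Claim.** *If $G\models\rho(\bar b)$ and $\bar w(\bar b)=\bar a$, then $\bar w\notin D$.*

Let $K$ be the intersection of the kernels of all homomorphisms $G\to L$, and put $H=G/K$. Then $K\le\ker\pi$. The group $H$ embeds in a Cartesian power of $L$, so it is equationally Noetherian.

It follows that $H$ is Hopfian. Indeed, let $\theta:H\to H$ be a surjective endomorphism, and let $T_j$ be the set of relations of $\theta^j(\bar aK)$. These sets increase with $j$, so their union is equivalent over $H$ to some $T_j$. Since $\theta^j(\bar aK)$ solves $T_j$, we get $T_{j+1}=T_j$. Thus $\ker\theta^{j+1}=\ker\theta^j$. As $\theta^j$ is onto, $\theta$ is injective.

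Now take $\bar b$ and $\bar w$ as in the claim. For every homomorphism $h:G\to L$, the tuple $h(\bar b)$ satisfies $\rho$, so it equals $h'(\bar a)$ for some homomorphism $h':G\to L$. Consequently, for every word $r$,
$$r(\bar a)\in K\quad\Longrightarrow\quad r(\bar b)\in K.$$
So $\bar aK\mapsto\bar bK$ defines an endomorphism of $H$. It sends $\bar w(\bar a)K$ to $\bar aK$, so it is onto and therefore an automorphism. Hence $\bar w(\bar a)$ generates $G$ modulo $K$, and so also modulo $\ker\pi$. By hypothesis it generates $G$. This proves the claim.

Define the $\Pi_1$ formula
$$\varphi(\bar x):\quad
\bigwedge_{r(\bar a)=1}r(\bar x)=1\ \wedge
\bigwedge_{r(\bar a)\ne1}r(\bar x)\ne1\ \wedge
\bigwedge_{\bar w\in D}\forall\bar y\,\neg\big(\rho(\bar y)\wedge\bar w(\bar y)=\bar x\big). \tag{1}$$
By the claim, $\bar a$ satisfies $\varphi$. A non-generating tuple has the form $\bar w(\bar a)$ with $\bar w\in D$, so it fails $\varphi$, with witness $\bar y=\bar a$. A generating tuple with exactly the relations of $\bar a$ lies in the orbit of $\bar a$. Thus $\varphi$ defines that orbit.

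As in Ho's generating set lemma, the group axioms together with
$$\exists\bar x\,\varphi(\bar x)\quad\wedge\quad
\forall\bar x\,\forall y\,\Big(\varphi(\bar x)\to\bigvee_w y=w(\bar x)\Big) \tag{2}$$
form a d-$\Sigma_2$ Scott sentence: any model is generated by a tuple with exactly the relations of $\bar a$. The computability assertion is immediate from (1) and (2). ∎

*Proof of Theorem A(1).* Put $L=G/N'$. Then $L\in\mathcal A$, so $L$ is equationally Noetherian.

Suppose that $J\le G$ maps onto $L$. Then $N=(J\cap N)N'$. A subgroup of a nilpotent group that maps onto its abelianization is the whole group. So $N\le J$, and hence $J=G$.

In particular, a tuple generates $G$ exactly when its image generates $L$. By Lemma 2.1, $D$ is c.e. Now apply Proposition 2.2. ∎

## 3. Index sets: proof of Theorem A(2)

In this section $G$ is as in Theorem A(2), and $\varphi$ is the computable $\Pi_1$ formula (1) defining the orbit of the generating $k$-tuple $\bar a$.

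**Lemma 3.1.** *$G$ is a proper existentially closed subgroup of a finitely generated group $G^+$ with solvable word problem. Moreover, $G^+\not\cong G$.*

*Proof.* We may assume that $N$ is infinite. Otherwise $G$ is virtually polycyclic, and we replace $N$ by an infinite abelian normal subgroup.

Let $Z=Z_{j-1}(N)$ be the last finite term of the upper central series of $N$, and let $E$ be the centralizer of $Z$ in $Z_j(N)$. Then $E$ is infinite and normal in $G$. For each $y\in N$, the map $e\mapsto[e,y]$ is a homomorphism $E\to Z$. Hence every finite subset of $N$ has infinite centralizer in $E$. Also $[E,E]$ is central in $E$, so the commutator map on $E$ is multiplicative in each variable.

Fix finite sets $S\subseteq N$ and $T=T^{-1}\subseteq G$. Recursively choose distinct $c_1,c_2,\ldots\in E$ such that $c_i$ commutes with $S$ and with $c_l^g$ for all $l<i$ and $g\in T$. Since $T=T^{-1}$, we have $[c_i,c_l^g]=1$ whenever $i\ne l$ and $g\in T$.

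After passing to a subsequence, we may assume that $[c_i,c_i^g]=z_g\in Z$ is independent of $i$ for each $g\in T$. Put $m=|Z|$. Each of the infinitely many elements $c=c_1\cdots c_{m-1}c_i$ with $i\ge m$ commutes with $S$ and satisfies
$$[c,c^g]=z_g^m=1\qquad(g\in T).$$

By compactness, some elementary extension of $G$ contains an element $c\notin G$ that commutes with $N$ and with $c^g$ for every $g\in G$. Put $G^+=\langle G,c\rangle$. Then $G$ is existentially closed in $G^+$. Hence $\varphi(\bar a)$ holds in $G^+$, although $\bar a$ does not generate $G^+$. So $G^+$ fails (2), and $G^+\not\cong G$.

It remains to solve the word problem. Let $P=G/N$. The group $C=\langle c^g:g\in G\rangle$ is abelian and centralized by $N$, so it is a cyclic $\mathbb ZP$-module. Its submodule $C_0=C\cap G$ has finitely many generators $d_i$. Fix expressions for each $d_i$ both as a word in $\bar a$ and as a product of $G$-conjugates of $c^{\pm1}$. The groups $C\rtimes P$ and $(C/C_0)\rtimes P$ belong to $\mathcal A$. By Lemma 2.1, equality in $C$ and membership in $C_0$ are decidable for such products.

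A word in $\bar a,c$ can be effectively rewritten as $eg$, where $e$ is such a product and $g$ is a word in $\bar a$. If $e\notin C_0$, then $eg\ne1$. If $e\in C_0$, search for an expression of $e$ as a product of $G$-conjugates of the $d_i^{\pm1}$. This rewrites $eg$ as a word in $\bar a$, and we apply the algorithm for $G$. ∎

*Proof of Theorem A(2).* Part 1 shows that $I(G)$ is d-$\Sigma_2$. If a finitary existential formula $\psi$ defines the orbit of $\bar a$, then the group axioms together with
$$\exists\bar x\,\psi(\bar x),\qquad
\forall\bar x\,(\psi(\bar x)\to\varphi(\bar x)),\qquad
\forall\bar x\,\forall y\,\Big(\psi(\bar x)\to\bigvee_w y=w(\bar x)\Big)$$
form a computable $\Pi_2$ Scott sentence. No such $\psi$ exists if $G$ is not co-Hopfian, because a proper self-embedding preserves existential formulas and moves $\bar a$ out of its orbit.

For the lower bounds we use a stage construction of the kind in [Ho] and [HH]. Every d-$\Sigma_2$ set has the form
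$$X=\{n:U_n\text{ is finite and }V_n\text{ is infinite}\}$$
with $U_n,V_n$ uniformly c.e. Every $\Pi_2$ set has this form with all $U_n$ empty. It therefore suffices to reduce $X$ to $I(G)$ under the following assumption: *either all $U_n$ are empty, or the orbit of $\bar a$ is not defined by a finitary existential formula.*

Fix a computable copy of $G^+$, in which $G$ is a c.e. subgroup. Uniformly in $n$, we build a group $B_n$ with domain $\omega$. At each stage we have:

- a finite initial segment $B$ of $\omega$;
- a finite set $\Delta$ of facts about $B$, of the forms $xy=z$, $x^{-1}=y$ and $x=1$;
- a *realization* $j$, meaning an injection $B\to G^+$ that satisfies $\Delta$;
- a set of *marked* elements of $B$, all of which $j$ maps into $G$.

All of these start empty. The sets $B$ and $\Delta$ and the set of marked elements only grow. At stage $s$, perform the following steps.

**Step 1.** If $U_n$ or $V_n$ receives a new element, replace $j$ by a realization into $G$ that agrees with $j$ on the marked elements. One exists because $G$ is existentially closed in $G^+$, so it can be found by search. Mark all of $B$.

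**Step 2.** If $U_n$ receives a new element, take the first untreated tuple $\bar b\in B^k$, if there is one, in a fixed enumeration of $\omega^k$. Replace $j$ by a realization $j'$ into $G$ with $G\models\neg\varphi(j'(\bar b))$. Marked elements are allowed to move in this step.

Such a $j'$ exists. If $j(\bar b)$ fails $\varphi$, take $j'=j$. Otherwise consider the existential formula saying that $\bar x$ is the image of $\bar b$ under an injection of $B$ satisfying $\Delta$. It holds in $G$ throughout the orbit of $\bar a$. By our assumption it also holds of some tuple outside that orbit, which gives $j'$. Failure of $\varphi$ is c.e., so $j'$ can be found by search.

Enlarge $B$ and $j$ to include witnesses in $G$ to the failure of a universal conjunct of $\varphi$, together with the values of all subterms involved. Add to $\Delta$ all facts true under $j$. This ensures $B_n\models\neg\varphi(\bar b)$. Declare $\bar b$ treated, and mark all of $B$.

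**Step 3.** Enlarge $B$ and $j$ so that the range of $j$ contains $1$, all products and inverses of elements of its previous range, the first $s$ elements of $G^+$, and the first $s$ elements enumerated into $G$. Mark the preimages of these last $s$ elements. Add to $\Delta$ all facts true under $j$.

The resulting structure $B_n$ is computable. It is a group because each finite part of it embeds in $G^+$. There are three outcomes.

- If $U_n$ is infinite, every tuple is treated. No tuple of $B_n$ satisfies $\varphi$, so $B_n\not\cong G$.
- If $U_n$ and $V_n$ are finite, then from some stage on $j$ is only extended. Its limit is an isomorphism onto $G^+$, so $B_n\not\cong G$.
- If $U_n$ is finite and $V_n$ is infinite, then from some stage on marked elements never move. Every element of $B_n$ is eventually marked, and every element of $G$ is eventually the image of a marked element. The limit of $j$ is an isomorphism onto $G$.

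Thus $B_n\cong G$ exactly when $n\in X$. ∎

## 4. One-sided inverses: proof of Theorem B

One-sided inverses are a known source of non-Hopfian semidirect products; see Bradford and Fournier-Facio [BF]. For torsion-free modules they give self-reflectivity.

**Lemma 4.1.** *Let $G=M\rtimes Q$ be finitely generated, with $M$ torsion-free abelian. Suppose that $\alpha,\beta$ are $\mathbb ZQ$-endomorphisms of $M$ such that $\beta\alpha=\mathrm{id}$ and $\alpha$ is not onto. Then $H=\alpha(M)\rtimes Q$ is a proper retract of $G$, is isomorphic to $G$, and is existentially closed in $G$.*

*Proof.* Since $\alpha$ is injective and not onto, $H$ is a proper subgroup isomorphic to $G$. Put $e=\alpha\beta$, a projection onto $\alpha(M)$. For $n\in\mathbb Z$, define
$$e_n=e+n\alpha(1-e).$$
This is a module homomorphism $M\to\alpha(M)$ that fixes $\alpha(M)$ pointwise. Hence $r_n(m,q)=(e_n(m),q)$ is a retraction $G\to H$.

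Let $m\ne0$. If $(1-e)m=0$, then $e_n(m)=m$ for all $n$. Otherwise $\alpha(1-e)m\ne0$, and torsion-freeness shows that $e_n(m)=0$ for at most one $n$. So each nontrivial element of $G$ is killed by at most one $r_n$.

Take a solution in $G$ of a finite system of equations and inequations with parameters in $H$. Every $r_n$ preserves the equations, and all but finitely many preserve the inequations. Thus the system has a solution in $H$. ∎

*Proof of Theorem B.* On the rational vector space with basis $(v_i)_{i\in\mathbb Z}$, define invertible operators
$$t v_i=v_{i+1},\qquad
d v_i=\begin{cases}2v_i,&i\ge0,\\ v_i,&i<0.\end{cases}$$
Let $W=\langle d,t\rangle$. Every element of $W$ has the form $ft^j$ with $f$ diagonal with positive entries. So the diagonal elements of $W$ form a torsion-free abelian normal subgroup $W_0$, and $W/W_0\cong\mathbb Z$.

Let $\Lambda$ be the ring of integer linear combinations of elements of $W$. It contains $p=d-1$, the projection onto the span of the $v_i$ with $i\ge0$. Put
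$$M=\Lambda p,\qquad G=M\rtimes W,$$
where $W$ acts by left multiplication. The group $G$ is generated by $p\in M$ and $d,t\in W$. It is torsion-free and abelian-by-metabelian. Its metabelian normal subgroup $M\rtimes W_0$ has quotient $\mathbb Z$.

Each element of $\Lambda$ is uniquely a finite sum $\sum_j f_jt^j$, where each $f_j$ is a rational diagonal operator whose entries are eventually constant in each direction. These expressions are finite data that can be added, multiplied and compared effectively. So $G$ has solvable word problem.

Define module endomorphisms of $M$ by
$$\alpha(m)=m\,pt^{-1}p,\qquad \beta(m)=m\,tp.$$
Since $ptp=tp$, we have $\beta\alpha(m)=m\,pt^{-1}ptp=mp=m$. Every operator in $\alpha(M)$ kills $v_0$, whereas $p$ does not. So $\alpha$ is not onto.

By Lemma 4.1 and (F1), $G$ has no d-$\Sigma_2$ Scott sentence and $I(G)$ is $\Sigma_3$-complete. By Theorem A, $G$ is not metabelian, so its derived length is exactly three. ∎

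## 5. From finitely presented rings to finitely presented groups

Rings are associative and unital. We view $R^n$ as column vectors, so the action of $GL_n(R)$ commutes with right multiplication by elements of $R$.

**Theorem 5.1.** *For every finitely presented ring $R$, there are a finitely presented, torsion-free, residually finite group $Q$ and a homomorphism $Q\to GL_8(R)$ such that $R^8\rtimes Q$ is finitely presented.*

The use of elementary matrices below is in the spirit of the finite presentations of Steinberg groups by Krstić and McCool [KM]. The last step is a split version of the familiar fibre-product use of the Rips construction.

*Proof.* **Step 1: a ring generated by units.** Let $S=M_2(R)$. This ring is finitely presented: adjoin to a presentation of $R$ a system of matrix units $e_{ij}$ commuting with the generators of $R$. It is generated by the units $1+e_{12}$, $1+e_{21}$ and $1+xe_{12}$, where $x$ ranges over the generators of $R$. Hence
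$$S=\mathbb ZF/I,$$
where $F$ is a free group with finite basis $X$. Since $S$ is finitely presented, the two-sided ideal $I$ has finitely many generators $f_1,\dots,f_m$.

As a right $R$-module, $S^2\cong R^8$, and $GL_2(S)$ acts by $R$-linear automorphisms. So it suffices to find a suitable $Q\to GL_2(S)$ with $S^2\rtimes Q$ finitely presented.

**Step 2: an acting group.** Start with the finitely presented group $(F\times F)\rtimes\langle\tau\rangle$, where $\tau$ has order two and exchanges the factors. Write $\lambda_g=(g,1)$ and $\mu_g=(1,g)$. Adjoin a generator $u$. Write $f_i=\sum_j n_{ij}g_{ij}$ with $n_{ij}\in\mathbb Z$ and $g_{ij}\in F$, and put
$$w_i=\prod_j\lambda_{g_{ij}}u^{n_{ij}}\lambda_{g_{ij}}^{-1}.$$
Let $Q_0$ be the finitely presented group obtained by imposing
$$[u,\lambda_x\mu_x]=1\quad(x\in X),\qquad w_i=1\quad(1\le i\le m).$$
Consider the assignment
$$\lambda_g\mapsto\begin{pmatrix}g&0\\0&1\end{pmatrix},\quad
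\mu_g\mapsto\begin{pmatrix}1&0\\0&g\end{pmatrix},\quad
\tau\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
u\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix}. \tag{3}$$
Over $\mathbb ZF$, it sends the word $w_i$ to $\left(\begin{smallmatrix}1&f_i\\0&1\end{smallmatrix}\right)$ and respects all the other relations. So it defines a homomorphism $Q_0\to GL_2(S)$.

**Step 3: $S^2\rtimes Q_0$ is finitely presented.** Let $H$ be obtained from $Q_0$ by adjoining a generator $a$ and the finitely many relations
$$[a,\mu_x]=1\ \ (x\in X),\qquad [a,u]=1,\qquad [a,b]=1,\qquad ubu^{-1}=ab, \tag{4}$$
where $b$ abbreviates $\tau a\tau^{-1}$. There is a homomorphism $\Phi:H\to S^2\rtimes Q_0$ that is the identity on $Q_0$ and sends $a$ and $b$ to the two standard basis vectors. We show that $\Phi$ is an isomorphism.

For $g\in F$, put $a_g=\lambda_ga\lambda_g^{-1}$ and $b_g=\mu_gb\mu_g^{-1}$. Conjugation by $\tau$ exchanges $a_g$ and $b_g$. By the first relations in (4), conjugation by $(g,h)$ sends $a_k$ to $a_{gk}$ and $b_k$ to $b_{hk}$. Conjugating $[a,b]=1$ therefore gives
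$$[a_g,b_h]=1\qquad(g,h\in F). \tag{5}$$
Since $u$ commutes with every $(g,g)$, conjugating the other two relations in (4) gives
$$ua_gu^{-1}=a_g,\qquad ub_gu^{-1}=a_gb_g\qquad(g\in F). \tag{6}$$

By (5) and (6), each $a_h$ commutes with both $u$ and $b_g$. It therefore commutes with
$$a_g=ub_gu^{-1}b_g^{-1}.$$
Conjugating by $\tau$ shows that the $b_g$ also commute with each other. So $A=\langle a_g,b_g:g\in F\rangle$ is abelian. The conjugation formulas show that $A$ is normal. It is thus the normal closure of $a$, and $H/A=Q_0$.

Let $\eta:(\mathbb ZF)^2\to A$ be the surjective homomorphism with $\eta(g,0)=a_g$ and $\eta(0,g)=b_g$. It carries the action of each matrix in (3), taken over $\mathbb ZF$, to conjugation by the corresponding element of $H$. Since $w_i=1$ in $H$, we obtain
$$\eta(f_ih,h)=\eta(0,h)\qquad(h\in F).$$
So $(f_ih,0)\in\ker\eta$. Applying the $\lambda_g$ and $\tau$ shows that $I\oplus I\subseteq\ker\eta$.

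Hence $\eta$ induces a surjection $S^2\to A$ whose composite with $\Phi$ is the identity of $S^2$. It follows that $\Phi$ maps $A$ isomorphically onto $S^2$. It also induces the identity on the quotient $Q_0$. Thus $\Phi$ is an isomorphism.

**Step 4: a residually finite acting group.** Take $1\to K\to Q\to Q_0\to1$ as in (F5), and let $Q$ act on $S^2$ through $Q_0$. Form $\widetilde H$ by adjoining a generator $a$ to $Q$ and imposing:

- the relations (4), with $\mu_x,u,\tau$ replaced by fixed preimages in $Q$;
- the relations $[a,\kappa]=1$, for $\kappa$ in a finite generating set of $K$.

The group $\widetilde H$ is finitely presented. As before, there is a homomorphism $\widetilde\Phi:\widetilde H\to S^2\rtimes Q$ that is the identity on $Q$ and sends $a$ to the first basis vector.

The subgroup $K$ is normalized by $Q$ and centralized by $a$, so it is normal in $\widetilde H$. The presentation shows that $\widetilde H/K=H$. Now $\widetilde\Phi$ is the identity on $K$ and induces the isomorphism $\Phi$ modulo $K$. Hence it is an isomorphism. ∎

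## 6. The finitely presented examples

### Proof of Theorem C

Let
$$R=\mathbb Z\langle x,y\mid xy=1\rangle$$
be the Jacobson ring. The rewriting rule $xy\to1$ shortens words and has no overlaps. So the monomials $y^ix^j$ with $i,j\ge0$ form a $\mathbb Z$-basis. In particular, $R$ is computable and additively torsion-free, and $yx\ne1$.

Let $G=R^8\rtimes Q$ be given by Theorem 5.1. It is finitely presented and torsion-free. The finitely many generators of $Q$ and their inverses act by fixed matrices over $R$. So any word in the generators of $G$ can be effectively put in the form $(m,q)$, with $m\in R^8$ and $q$ a word in the generators of $Q$. Since $Q$ has solvable word problem, so does $G$.

The maps $\alpha(m)=mx$ and $\beta(m)=my$ are $\mathbb ZQ$-endomorphisms of $R^8$, and $\beta\alpha(m)=mxy=m$. If $\alpha$ were onto, it would be bijective with inverse $\beta$, which would force $yx=1$.

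By Lemma 4.1, $G$ is self-reflective and isomorphic to a proper retract of itself. The remaining assertions follow from (F1). ∎

### Proof of Theorem D

By the Novikov–Boone theorem, there is a finitely presented group $\Gamma$ with unsolvable word problem. By adding letters for inverses, give $\Gamma$ a finite monoid presentation $\langle X\mid r=1\ (r\in Y)\rangle$. Homogenize it with a central variable $z$:
$$R=\mathbb Z\big\langle X,z\ \big|\ zx=xz\ (x\in X),\quad r=z^{|r|}\ (r\in Y)\big\rangle.$$
Let $G=R^8\rtimes Q$ be the finitely presented group given by Theorem 5.1.

**$G$ is residually finite.** The ring $R$ is graded, with all generators in degree one, and each homogeneous component is a finitely generated abelian group. Hence the two-sided ideals $J_n=nR+R_{\ge n}$, for $n\ge1$, have finite index and zero intersection. So every nonzero element of $R^8$ survives under one of the homomorphisms
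$$G\to (R/J_n)^8\rtimes GL_8(R/J_n),$$
whose targets are finite. Every element of $G$ outside $R^8$ survives in a finite quotient of $Q$. Thus $G$ is residually finite. It is therefore Hopfian and has solvable word problem.

**$G$ has a d-$\Sigma_2$ Scott sentence.** This is known for all finitely presented Hopfian groups [HT, P]. To see it directly, let $\rho$ be the conjunction of finitely many defining relations for a generating tuple $\bar a$. If $\rho(\bar b)$ holds and $\bar w(\bar b)=\bar a$, then $\bar a\mapsto\bar b$ defines a surjective endomorphism, hence an automorphism. So $\bar w(\bar a)$ generates $G$. This is the claim in Proposition 2.2, and (1) and (2) give the sentence.

**$G$ has no computable d-$\Sigma_2$ Scott sentence.** For a word $w$ over $X$, put
$$c_w=z\,(w-z^{|w|})\in R,$$
and define an endomorphism of $G$ by
$$\theta_w(m,q)=\big(m(1-c_w),\,q\big).$$
We claim that
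$$\theta_w\text{ is an automorphism}\iff w=1\text{ in }\Gamma. \tag{7}$$

Suppose that $w=1$ in $\Gamma$. There is a sequence of words $w=w_0,w_1,\dots,w_l$, ending with the empty word, in which each step inserts or deletes a word of $Y$. Choose $n>\max_i|w_i|$. The elements $z^{n-|w_i|}w_i$ are all equal in $R$, so
$$z^{n-|w|}(w-z^{|w|})=0.$$
Since $z$ is central, $c_w^{\,n}=0$. Hence $1-c_w$ is a unit and $\theta_w$ is an automorphism.

Conversely, suppose that $\theta_w$ is onto. Then $1-c_w$ has a left inverse in $R$. Apply the ring homomorphism $R\to(\mathbb Z\Gamma)[z]$ given by $x\mapsto xz$ for $x\in X$ and $z\mapsto z$. It shows that $1-(w-1)z^{|w|+1}$ has a polynomial left inverse. In the power series ring $(\mathbb Z\Gamma)[[z]]$, this element has the two-sided inverse
$$\sum_{j\ge0}(w-1)^jz^{j(|w|+1)}.$$
The two inverses coincide, so $w-1$ is nilpotent. The rational group algebra of the cyclic group $\langle w\rangle$ is either a Laurent polynomial ring or a finite product of fields, so it has no nonzero nilpotent elements. Thus $w=1$ in $\Gamma$, which proves (7).

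In a computable copy of $G$, the tuple $\theta_w(\bar a)$ can be computed from $w$. By (7), it lies outside the orbit of $\bar a$ exactly when $w\ne1$ in $\Gamma$. The set of such $w$ is not c.e., so the complement of the orbit is not c.e. In particular, the weak Whitehead problem for $G$ is undecidable.

In a computable structure, a set defined by a computable $\Pi_1$ formula has c.e. complement. So no such formula defines the orbit of $\bar a$. By (F2), $G$ has no computable d-$\Sigma_2$ Scott sentence. ∎
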